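# COMPOSITE FUNCTIONS OF FINITE DIFFERENTIABILITY

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

An even function of class $C^{2k}$ is a $C^k$ function of $x^2$ (Whitney [19]), and a symmetric function of class $C^{mk}$ in $m$ variables is a $C^k$ function of the elementary symmetric polynomials (Barbançon [2]). For a general real analytic mapping, constancy on the fibres must be replaced by a condition on Taylor expansions along the fibres. Glaeser [11] showed that this condition suffices in class $C^\infty$ for semiproper generic submersions. Bierstone and Milman extended his theorem to Nash subanalytic images [4], and later proved that it holds exactly for semicoherent images [6]. Semicoherence can fail [17]. Nevertheless, Bierstone, Milman and Pawłucki [7] found a statement of finite order that holds for every compact image.

To recall it, let $\varphi:\Omega\to\mathbb R^n$ be real analytic on an open set $\Omega\subset\mathbb R^m$, and semiproper with compact image $X$. This means that $X=\varphi(\Omega)=\varphi(M)$ for a compact set $M\subset\Omega$, which can be taken subanalytic. Let $Z\subset X$ be closed and subanalytic. Write $C^k(X;Z)$ for the restrictions to $X$ of the $C^k$ functions on $\mathbb R^n$ that are $k$-flat on $Z$, i.e., whose derivatives of order $\le k$ vanish there.

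Let $\mathcal F^\ell$ be the space of *formal composites of order $\ell$*. It consists of those $f\in C^\ell(\Omega)$ that are $\ell$-flat on $\varphi^{-1}(Z)$ and admit, for each $b\in X$, a polynomial $P_b$ with $f-P_b\circ\varphi$ $\ell$-flat on $\varphi^{-1}(b)$. The main theorem of [7] asserts that for each $k$ there is $\ell\ge k$ with
$$\mathcal F^\ell\subset\varphi^*C^k(X;Z).\tag{$*$}$$
Let $\ell_k$ be the least such $\ell$. Nowak [15] carried $(*)$ over to polynomially bounded o-minimal structures with smooth cell decomposition. Bierstone, Campesato and Milman [3] obtained definable solutions when $f$ is definable and $\varphi$ is $C^\infty$ and definable.

The inclusion $(*)$ leaves two questions. Which sufficiently differentiable functions *are* $C^k$ composites? And how large is $\ell_k$? We answer the first by replacing $(*)$ with an equality, valid for mappings that need not even be differentiable. For the second, we prove that the loss is always linear outside a set of codimension three, and that in codimension three it can be arbitrarily large.

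Fix a polynomially bounded o-minimal expansion of the real field [8], for instance that of the globally subanalytic sets. In Theorems 1.2 and 1.3, $M\subset\mathbb R^m$ is any compact definable set, $\varphi:M\to\mathbb R^n$ is any continuous definable mapping, $X=\varphi(M)$, and $Z\subset X$ is closed and definable. For $0<\alpha\le1$, let $C^{k,\alpha}(\mathbb R^n)$ be the usual Hölder space, with norm $\|\cdot\|_{k,\alpha}$, and define $C^{k,\alpha}(X;Z)$ as above. The symbol $\|f\|_\ell$ denotes the $C^\ell$ norm on a fixed cube containing $M$.

**Definition 1.1.** Put
$$V_k^\ell=\{f\in C^\ell(\mathbb R^m):\ f|_M\in\varphi^*C^k(X;Z)\},$$
and define $V^\ell_{k,\alpha}$ likewise. Let $(V_k^\ell)^\wedge$ consist of all $f\in C^\ell(\mathbb R^m)$ that admit, for each $b\in X$, some $f_b\in V_k^\ell$ with $f-f_b$ $\ell$-flat on $\varphi^{-1}(b)$.

**Theorem 1.2.** *For each $k\ge0$ there is a rational $\varepsilon\in(0,1]$ such that, for all sufficiently large $\ell$,*
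$$(V_k^\ell)^\wedge=V_k^\ell=V^\ell_{k,\varepsilon}.$$

This contains $(*)$. Indeed, cutting off a function $f\in\mathcal F^\ell$ outside a neighbourhood of $M$ gives an element of $(V^\ell_k)^\wedge$: take $f_b=0$ if $b\in Z$, and otherwise use $P_b$ multiplied by a cutoff supported away from $Z$. So $f=g\circ\varphi$ on $M$, and hence on $\Omega$, because $f$ is constant on the fibres.

The next theorem, applied with $\alpha=\varepsilon$, gives three tests for membership in $V^\ell_k$. Let $M^N_\varphi$ be the set of $N$-tuples of points of $M$ lying in a common fibre.

**Theorem 1.3.** *Let $k\ge0$ and $0<\alpha\le1$, with $t\mapsto t^\alpha$ definable. There are integers $\ell,N$, a constant $C$, and finitely many operators*
$$D_jf(a)=\sum_{i=1}^N\sum_{|\gamma|\le\ell}c_{ji\gamma}(a)\,\partial^\gamma f(a_i),\qquad a\in M^N_\varphi,$$
*with definable coefficients, such that the following are equivalent for $f\in C^\ell(\mathbb R^m)$.*

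1. *$f=g\circ\varphi$ on $M$, for some $g\in C^{k,\alpha}(\mathbb R^n;Z)$.*
2. *For each $b\in X$ there is $g_b\in C^{k,\alpha}(\mathbb R^n;Z)$ such that, for every $a\in\varphi^{-1}(b)$, we have $f(x)-g_b(\varphi(x))=O(|x-a|^\ell)$ on $M$.*
3. *For each closed definable $\Gamma\subset M$ of dimension $\le1$, there is $g_\Gamma\in C^{k,\alpha}(\mathbb R^n;Z)$ with $f=g_\Gamma\circ\varphi$ on $\Gamma$.*
4. *$D_jf=0$ for all $j$.*

*In (1), $g$ can be chosen with $\|g\|_{k,\alpha}\le C\|f\|_\ell$.*

No uniformity in $b$, $a$ or $\Gamma$ is assumed. Rational $\alpha$ are always allowed. For subanalytic data every $\alpha$ is allowed, since the structure remains o-minimal and polynomially bounded when all real powers are adjoined [13].

We return to the analytic mappings of $(*)$.

**Theorem 1.4.** *There is an integer $c$, depending only on $\varphi$ and $Z$, with the following property. For each $k\ge1$ there is a closed subanalytic set $\Sigma_k\subset X$ with*
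$$\dim\Sigma_k\le\dim X-3$$
*such that, whenever $g\circ\varphi\in\mathcal F^{ck}$, the restriction of $g$ to $X\setminus\Sigma_k$ extends to a $C^k$ function on $\mathbb R^n\setminus\Sigma_k$ that is $k$-flat on $Z\setminus\Sigma_k$. If $\dim X\le2$, then $\Sigma_k$ is empty and $\ell_k\le ck$.*

The *Chevalley function* $l(b,k)$ is the least $l$ with this property: a formal power series at $b$ whose pull-back has order $>l$ at every point of $\varphi^{-1}(b)$ has order $>k$, modulo the series whose pull-backs all vanish. In [1, §1], a uniform bound for $l(b,k)$ is described as measuring the loss of differentiability. It is noted in [3, §6] that the method of [7] does not directly turn a linear Chevalley bound into linear loss. For $(*)$, this implication is false.

**Theorem 1.5.** *Let $N_1,N_2,\dots$ be any positive integers, and take $Z=\emptyset$.*

1. *There is a real analytic mapping $\mathbb R^3\to\mathbb R^4$, periodic in each variable, with $\ell_k>N_k$ for all $k\ge1$.*
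2. *There is such a mapping $\mathbb R^4\to\mathbb R^5$ that also satisfies $l(b,k)\le6k$ for all $b\in X$ and all $k$.*

Products with the first example show that codimension three in Theorem 1.4 is optimal in every dimension $\ge3$. Likewise, the orders $\ell$ in Theorems 1.2 and 1.3 have no bound in terms of $k$ and the dimensions. We do not determine $\ell_k$ for an individual mapping.

The closest precedent for Theorem 1.3 is due to Fefferman and Luli [10]. For a semialgebraic matrix $A$, they characterize by linear differential equations the $C^\infty$ functions $f$ for which $Ag=f$ has a $C^k$ solution. The induction on dimension in §3 is modelled on theirs. We combine it with Fefferman's finiteness theorem [9] and with Lemma 2.3 below, in place of Glaeser refinement. The use of Cramer's rule along strata in §7 follows [7]. The examples of §8 combine Osgood's classical cone over a transcendental curve with Pawłucki's device [17] of coefficients that vanish at a sequence of parameter values.

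*Remark 1.6.* Theorem 1.2 fails in every o-minimal expansion of the real field that is not polynomially bounded. Such a structure defines the exponential [14]. For $\varphi(x)=e^{-1/x^2}$ on $[0,1]$, the function $\sqrt\varphi$ lies in $(V^\ell_1)^\wedge\setminus V^\ell_1$ for every $\ell$.

*Remark 1.7.* The implication (2)$\Rightarrow$(1) fails with $C^k$ in place of $C^{k,\alpha}$. Here is a variant of the Epstein–Hochster example discussed in [10]. On $[-1,1]^3$ put
$$\varphi(u,t,w)=(u,t,tw,u^2tw^2),\qquad f=utw^2,$$
and write $(u,y_1,y_2,y_3)$ for the target coordinates. A $C^1$ solution $g$ would satisfy $\partial_{y_3}g(u,0)=1/u$, so there is none. Where $u\ne0$, the function $y_3/u$ is a local solution. Where $u=0$, the estimate in (2) holds for the $C^1$ function
$$g_b=u\,H(y_1,y_2)\,\chi\big(|(y_1,y_2)|/u^{2\ell}\big).$$
Here $H$ is homogeneous of degree one, smooth off the origin, and equal to $y_2^2/y_1$ for $|y_2|\le|y_1|$; the smooth function $\chi$ vanishes near $0$ and equals $1$ on $[1,\infty)$.

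## 2. POWER BOUNDS FOR DEFINABLE SETS

We use cell decomposition, definable choice and dimension theory as in [8]. Polynomial boundedness enters through a theorem of Miller.

**Theorem 2.1** [13, Proposition 5.2]. *Let $h:T\times(0,1)\to\mathbb R$ be definable. There is a finite set of real exponents such that, for each $\tau\in T$, either $h(\tau,s)=0$ for small $s$, or $h(\tau,s)/s^r$ has a finite nonzero limit as $s\to0$ for one of these exponents $r$.*

**Lemma 2.2.** *Let $E$ be compact and definable, with $\dim E>0$, and let $\nu:E\to[0,\infty)$ be definable. There are a nonempty closed definable $B\subset E$ with $\dim B<\dim E$, and an integer $A\ge1$, such that $\nu(a)\operatorname{dist}(a,B)^A$ is bounded on $E$.*

*Proof.* Choose $B$ so that $\nu$ is continuous on $E\setminus B$. Then $\sup\{\nu(a):\operatorname{dist}(a,B)\ge s\}$ is a finite, nonincreasing, definable function of $s>0$. It is therefore $O(s^{-A})$ for some $A$. $\square$

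Here and below, an empty supremum is $0$. A *gauge* is a bounded nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. It need not be definable. Call $Y\subset(0,1]^r\times(0,1]^r$ *thin* if there is a gauge $\omega$ such that every $(u,d)\in Y$ satisfies $u_j\le\omega(d_j)$ for at least one $j$.

**Lemma 2.3.** *For every definable family $(Y_\tau)$ of subsets of $(0,1]^r\times(0,1]^r$, there is $\varepsilon\in(0,1]$ such that $\min_j u_j/d_j^\varepsilon$ is bounded on each thin $Y_\tau$.*

*Proof.* For $r=1$, apply Theorem 2.1 to $\sup\{u:(u,d)\in Y_\tau,\ d\le s\}$, which tends to $0$ with $s$ when $Y_\tau$ is thin.

Let $r>1$ and argue by induction. We omit $\tau$; all the constructions are definable in $\tau$. We may split $Y$ into finitely many pieces and treat them separately. Points with $u_j\le d_j$ for some $j$ satisfy the conclusion. So assume that $u_j>d_j$ for all $j$, and that $d_1\ge\dots\ge d_r$. Let a prime denote omission of the last coordinate. For $v,e\in(0,\infty)^{r-1}$, put
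$$Y(v,e)=\{(u_r,d_r):\ (u,d)\in Y,\ u'\ge v,\ d'\le e\},$$
with componentwise inequalities. Let $\eta$ be the exponent given by the case $r=1$ for this family, and put
$$K(v,e)=\sup_{Y(v,e)}u_r/d_r^\eta.$$

Suppose that $Y$ is thin with gauge $\omega$. If $v_j>\omega(e_j)$ for all $j<r$, then $u_r\le\omega(d_r)$ on $Y(v,e)$, so $K(v,e)<\infty$. Consequently every point of
$$Y^1=\{(u,d)\in Y:\ K(u'/2,2d')=\infty\}$$
satisfies $u_j\le2\omega(2d_j)$ for some $j<r$. The induction hypothesis, applied to the pairs $(u',d')$, disposes of $Y^1$.

Let $(u,d)\in Y\setminus Y^1$ with $d_{r-1}\ge s$. Round the coordinates of $u'$ down, and those of $d'$ up, to powers of $2$, obtaining $(v,e)$. Then
$$u_r/d_r^\eta\le K(v,e)\le K(u'/2,2d')<\infty.$$
The coordinates of $u',d'$ lie in $[s,1]$, so only finitely many pairs $(v,e)$ occur. Thus the supremum of $u_r/d_r^\eta$ over these points is finite for each $s$. By Theorem 2.1,
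$$u_r\le C_\tau\,d_r^\eta\,d_{r-1}^{-A}\quad\text{on }Y\setminus Y^1,$$
with $A\ge1$ independent of $\tau$.

Put $\theta=\eta/(2A)$. Where $d_{r-1}\ge d_r^\theta$, we get $u_r\le C_\tau d_r^{\eta/2}$, as required. On the remaining piece, replace the last two pairs by the single pair $(\min(u_{r-1},u_r),d_{r-1})$. The resulting set is thin, since $d_r\le d_{r-1}$. The induction hypothesis applies to it, and gives the conclusion because $d_{r-1}^\varepsilon\le d_r^{\theta\varepsilon}$ on this piece. $\square$

Given functions $\lambda_j\ge0$ and $0<d_j\le1$, for $1\le j\le r$, we write
$$w_\omega=\sum_j\lambda_j\,\omega(d_j),\qquad w_\alpha=\sum_j\lambda_jd_j^\alpha.$$

**Corollary 2.4.** *Let $h\ge0$, $\lambda_j$, $d_j$ be definable functions on a definable family of sets $S_\tau$. There is a rational $\varepsilon\in(0,1]$ such that, if $h\le w_\omega$ on $S_\tau$ for some gauge $\omega$, then $h=O(w_\varepsilon)$ on $S_\tau$.*

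*Proof.* Introduce a further parameter $K>0$. Where $h>0$, put $u_j=h/(K\lambda_j)\in(0,\infty]$, and partition the points according to the set $J=\{j:u_j\le1\}$. If $h\le w_\omega$ and $K=r\sup\omega$, every such point has an index $j$ with $u_j\le\omega(d_j)/\sup\omega\le1$. Hence the image of each piece under $(u_j,d_j)_{j\in J}$ is thin. Apply Lemma 2.3 and decrease $\varepsilon$ to a rational number. $\square$

## 3. DEFINABLE FAMILIES OF LINEAR FUNCTIONALS

Let $E\subset\mathbb R^D$ be compact and definable. A *family over $E$* consists of a definable set $S$ and definable mappings $x:S\to E$ and $\xi:S\to\mathbb R^p$. It acts on functions $F:\mathbb R^D\to\mathbb R^p$ by
$$\mathcal LF(z)=\xi(z)\cdot F(x(z)),\qquad z\in S.$$
We take $C^\ell$ norms on a cube containing $E$, and write $j^AF=(\partial^\gamma F)_{|\gamma|\le A}$.

Let $w:S\to(0,\infty)$ be definable. For $a\in E$ and $v\in\mathbb R^p$, put
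$$|v|_a=\sup_{x(z)=a}\frac{|\xi(z)\cdot v|}{w(z)},\qquad W_a=\{v:|v|_a<\infty\}.$$
The $W_a$ form a definable family of linear subspaces. Call $F$ *fibrewise bounded* if $F(a)\in W_a$ for every $a\in E$.

**Lemma 3.1.** *Suppose that $\dim E>0$, and let $\rho:E\to[0,\infty)$ be definable. There are a closed definable $B\subset E$ of smaller dimension, a definable mapping $\pi:E\to B$, an integer $A\ge1$, and a family $\mathcal L'=(S,\pi\circ x,\xi')$ over $B$, such that $\rho(a)|a-\pi(a)|^A$ is bounded and*
$$|\mathcal LF-\mathcal L'(j^AF)|\le C\|F\|_A\,w$$
*for every fibrewise bounded $F$ of class $C^A$.*

*Proof.* Let $\Pi_a$ be the orthogonal projection onto $W_a$, and put $\nu(a)=\sup_{|v|\le1}|\Pi_av|_a<\infty$. Apply Lemma 2.2 to $\nu+\rho$. Choose definably a point $\pi(a)\in B$ nearest to $a$. For $a=x(z)$, define
$$\mathcal L'(j^AF)(z)=\xi(z)\cdot\Pi_a\sum_{|\gamma|\le A}\frac{(a-\pi(a))^\gamma}{\gamma!}\,\partial^\gamma F(\pi(a)).$$
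Since $F(a)=\Pi_aF(a)$, Taylor's formula bounds the difference by $C\|F\|_A\,w(z)\,\nu(a)\,|a-\pi(a)|^A$. $\square$

**Proposition 3.2.** *Let $R:S\to[0,\infty)$ be definable. There are $\ell\ge1$ and $C$ such that $|\mathcal LF|\le C\|F\|_\ell\,w$ whenever $F$ is $C^\ell$ and satisfies either of the following conditions.*

(a) *For each $a\in E$ there is $C_a$ with $|\mathcal LF|\le C_a(w+R\,|x-a|^\ell)$ on $S$.*

(b) *$\mathcal LF/w$ is bounded on the image of every definable mapping $(0,1)\to S$.*

*Proof.* Either condition makes $F$ fibrewise bounded. For (a) this is immediate. For (b), note that $\mathcal LF/w$ is definable on each fibre of $x$, and use definable choice. This settles the case of finite $E$, with $\ell=1$. We continue by induction on $\dim E$.

Define $|v|_{a,t}$ like $|v|_a$, but using only those $z$ with $R(z)\le t\,w(z)$. As $t\to\infty$, these seminorms on $W_a$ increase to $|\cdot|_a$. Apply Dini's theorem on the unit sphere of the quotient of $W_a$ by the kernel of $|\cdot|_a$. It gives a number $\rho(a)$, which we choose definably, such that
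$$|v|_a\le2|v|_{a,\rho(a)},\qquad v\in W_a.$$
Apply Lemma 3.1 with this $\rho$. Let $\ell'$ be given by the induction hypothesis for $\mathcal L'$, $w$ and $R'=w\cdot(\rho\circ x)$. Put $\ell=A+\ell'$.

If $F$ satisfies (b), then $j^AF$ satisfies (b) for $\mathcal L'$, by Lemma 3.1. If $F$ satisfies (a), the choice of $\rho$ gives
$$|\mathcal LF|\le2C_a\,w\,\big(1+\rho(x)|x-a|^\ell\big).$$
For $a\in B$ we have $|x-a|^\ell\le C(|x-\pi(x)|^A+|\pi(x)-a|^{\ell'})$. Lemma 3.1 therefore yields
$$|\mathcal L'(j^AF)|\le C'_a\big(w+R'\,|\pi(x)-a|^{\ell'}\big),$$
which is (a) for $\mathcal L'$. In both cases $|\mathcal L'(j^AF)|\le C\|F\|_\ell\,w$ by induction. Lemma 3.1 transfers this bound to $\mathcal LF$. $\square$

**Proposition 3.3.** *Let $\lambda_j\ge0$ and $0<d_j\le1$ be definable on $S$, with $\sum\lambda_j>0$. There are $\ell$ and a rational $\varepsilon\in(0,1]$ such that, if $F$ is $C^\ell$ and $|\mathcal LF|\le w_\omega$ for some gauge $\omega$, then $\mathcal LF=O(w_\varepsilon)$ on $S$.*

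*Proof.* Apply Corollary 2.4 with parameter $(a,v)\in E\times\mathbb R^p$ to the function $|\xi\cdot v|$ on $x^{-1}(a)$. We obtain $\varepsilon_0$ such that every $F$ in question is fibrewise bounded for $w=w_{\varepsilon_0}$. This suffices if $E$ is finite.

Otherwise apply Lemma 3.1 with this $w$. Then $|\mathcal L'(j^AF)|\le w_{\omega'}$, where $\omega'(t)=\omega(t)+C\|F\|_A\min(t,1)^{\varepsilon_0}$. By induction on $\dim E$, there are $\ell'$ and $\varepsilon_1$, independent of $F$, such that $\mathcal L'(j^AF)=O(w_{\varepsilon_1})$ when $F$ is $C^{A+\ell'}$. Take $\varepsilon=\min(\varepsilon_0,\varepsilon_1)$. $\square$

## 4. WHITNEY FIELDS ON FINITE SETS

We need the following case of Fefferman's finiteness theorem. (Ideals are Whitney $\omega$-convex sets in the sense of [9]. The case $k=0$ is the elementary extension theorem for Hölder functions.)

**Theorem 4.1** [9]. *There are $N\ge2$ and $C$, depending only on $k$ and $n$, with the following property. Let $0<\alpha\le1$ and $X\subset\mathbb R^n$. For each $y\in X$, let $H(y)$ be a coset of an ideal in the ring of $k$-jets at $y$. Suppose that for each $Y\subset X$ with at most $N$ points, some $G$ with $\|G\|_{k,\alpha}\le1$ has its jet in $H(y)$ at every $y\in Y$. Then some $G$ with $\|G\|_{k,\alpha}\le C$ has its jet in $H(y)$ at every $y\in X$.*

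Let $M,\varphi,X,Z$ be as in Theorem 1.2. After rescaling, assume that $\operatorname{diam}X\le1$. Consider all pairs $z=(x,\xi)$, where $x\in M^N$ and $\xi=(\xi_{i\beta})_{1\le i\le N,\,|\beta|\le k}$ is a real array with $\xi_{i\beta}=0$ whenever $\beta\ne0$ and $\varphi(x_i)\notin Z$. Put
$$\mu_z(G)=\sum_{i,\beta}\xi_{i\beta}\,\partial^\beta G(\varphi(x_i)),\qquad \mathcal Lf(z)=\sum_i\xi_{i0}f(x_i).$$
Let $S$ be the definable set of pairs with $\mu_z\neq0$. Then $\mathcal L$ is a family over $M^N$, applied to $F(x)=(f(x_1),\dots,f(x_N))$. Write $\|\mu_z\|_\alpha$ for the norm of $\mu_z$ in the dual of $C^{k,\alpha}(\mathbb R^n)$.

Call $f$ *consistent* if it is constant on the fibres of $\varphi$ and vanishes on $\varphi^{-1}(Z)$. If $G(\varphi(x_i))=f(x_i)$ for all $i$, and $G$ is $k$-flat at those $\varphi(x_i)$ that lie in $Z$, then
$$\mathcal Lf(z)=\mu_z(G).\tag{4.2}$$
In particular, if $f$ is consistent and $\mu_z=0$, then $\mathcal Lf(z)=0$.

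**Lemma 4.3.** *There are definable functions $\lambda_j\ge0$ and $0<d_j\le1$ on $S$, with $\sum\lambda_j>0$, such that:*

1. *for each $\alpha\in(0,1]$, the ratio $w_\alpha(z)/\|\mu_z\|_\alpha$ lies between two positive constants;*
2. *for each $G\in C^k(\mathbb R^n)$, there is a gauge $\omega$ with $|\mu_z(G)|\le w_\omega(z)$ on $S$.*

*Proof.* On the finite set $Y=\{\varphi(x_i)\}$, choose definably a rooted spanning tree of least total length. For a vertex $y$ with parent $y'$, put $d_y=|y-y'|$. For a field $P=(P_y)_{y\in Y}$ of polynomials of degree $\le k$, put
$$e_{y\beta}(P)=d_y^{|\beta|-k}\,\partial^\beta(P_y-P_{y'})(y),\qquad|\beta|\le k.$$
At the root, use $d_y=1$ and $P_{y'}=0$. The $e_{y\beta}$ are linear coordinates on the space of fields. If $TG$ is the field of Taylor polynomials of $G$, we can therefore write $\mu_z(G)=\sum a_{y\beta}\,e_{y\beta}(TG)$, with definable coefficients. Take the pairs $(|a_{y\beta}|,d_y)$ as the $(\lambda_j,d_j)$, adding pairs $(0,1)$ to make their number constant.

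Taylor's formula gives $|e_{y\beta}(TG)|\le\omega(d_y)$, with a gauge depending only on $G$. This proves (2). It also gives $|e_{y\beta}(TG)|\le C\|G\|_{k,\alpha}d_y^\alpha$, so $\|\mu_z\|_\alpha\le Cw_\alpha(z)$.

Conversely, suppose that $|e_{y\beta}(P)|\le d_y^\alpha$ for all $y,\beta$. By minimality, each edge on the path in the tree from $y$ to $\tilde y$ has length at most $|y-\tilde y|$. Summing along paths gives
$$|\partial^\beta(P_y-P_{\tilde y})(y)|\le C|y-\tilde y|^{k+\alpha-|\beta|},\qquad|\partial^\beta P_y(y)|\le C.$$
By Whitney's extension theorem [18, Chapter VI], $P=TG$ with $\|G\|_{k,\alpha}\le C$. Choosing $e_{y\beta}(P)=\operatorname{sign}(a_{y\beta})\,d_y^\alpha$, we obtain $w_\alpha(z)\le C\|\mu_z\|_\alpha$. $\square$

**Lemma 4.4.** *If $f$ is consistent and $|\mathcal Lf|\le Kw_\alpha$ on $S$, then $f=g\circ\varphi$ on $M$, where $g\in C^{k,\alpha}(\mathbb R^n;Z)$ and $\|g\|_{k,\alpha}\le CK$.*

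*Proof.* For $y\notin Z$, let $H(y)$ consist of the jets whose value is that of $f$ on $\varphi^{-1}(y)$. For $y\in Z$, put $H(y)=\{0\}$. Given a nonempty $Y\subset X$ with at most $N$ points, choose $x\in M^N$ with $Y=\{\varphi(x_i)\}$.

The functions in $C^{k,\alpha}(\mathbb R^n)$ with jets in $H(y)$ for $y\in Y$ form a coset of a closed subspace, whose annihilator consists of the functionals $\mu_{(x,\xi)}$. By the Hahn–Banach theorem and (4.2), the quotient norm of this coset is $\sup_\xi|\mathcal Lf(x,\xi)|/\|\mu_{(x,\xi)}\|_\alpha\le CK$. Apply Theorem 4.1. $\square$

## 5. PROOFS OF THEOREMS 1.2 AND 1.3

*Proof of Theorem 1.3.* Take $\ell$ from Proposition 3.2 for the family of §4, with $w=w_\alpha$ and $R=|\xi|$. By Lemma 4.3, condition (a) at $a\in M^N$ reads
$$\mathcal Lf(z)=O\big(\|\mu_z\|_\alpha+|\xi|\,|x-a|^\ell\big)\quad\text{on }S.\tag{5.1}$$
For consistent $f$, it makes no difference if pairs with $\mu_z=0$ are included.

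Replacing each $f(x_i)$ by the value of the Taylor polynomial of order $\ell$ at $a_i$ changes $\mathcal Lf$ by $O(|\xi||x-a|^\ell)$. So (5.1) says that the $\ell$-jets of $f$ at $a_1,\dots,a_N$ lie in a linear subspace that depends definably on $a$. For $a\in M^N_\varphi$, take as the $D_jf(a)$ the components of the projection of these jets onto its orthogonal complement, together with $f(a_1)-f(a_2)$ and $\mathbf 1_Z(\varphi(a_1))f(a_1)$. Then (4) means that $f$ is consistent and that (5.1) holds for all $a\in M^N_\varphi$.

Clearly (1) implies (2) and (3), and each of these implies consistency.

(2)$\Rightarrow$(4). If all the $a_i$ lie over $b$, then
$$\mathcal Lf(z)=\mu_z(g_b)+\sum_i\xi_{i0}\,(f-g_b\circ\varphi)(x_i),$$
which gives (5.1).

(4)$\Rightarrow$(1). We show that (5.1) holds at every $a\in M^N$. Let $b$ run through the distinct points $\varphi(a_i)$. For each $b$, choose an index $i(b)$ with $\varphi(a_{i(b)})=b$, and a function $\chi_b\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $b$ and to $0$ near the other points.

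Form $z^b$ from $z$ by replacing $(x_i,(\xi_{i\beta})_\beta)$ with $(a_{i(b)},0)$ whenever $\varphi(a_i)\ne b$. Form $a^b\in M^N_\varphi$ from $a$ in the same way. Then $\mathcal Lf(z)=\sum_b\mathcal Lf(z^b)$. For $x$ near $a$, continuity of $\varphi$ gives $\mu_{z^b}(G)=\mu_z(\chi_bG)$, so $\|\mu_{z^b}\|_\alpha=O(\|\mu_z\|_\alpha)$. Adding the estimates (5.1) at the points $a^b$ gives the estimate at $a$ for such $x$. For the remaining $x$, it follows from $\mathcal Lf=O(|\xi|)$.

Proposition 3.2 and Lemma 4.4 now give (1), with the stated bound on $g$.

(3)$\Rightarrow$(1). Given a definable mapping $t\mapsto z(t)\in S$, let $\Gamma$ be the closure of the union of the images of the $x_i(t)$. Then $\dim\Gamma\le1$, and
$$\mathcal Lf(z(t))=\mu_{z(t)}(g_\Gamma)=O(w_\alpha(z(t))).$$
Apply Proposition 3.2(b) and Lemma 4.4. $\square$

*Proof of Theorem 1.2.* Take $\varepsilon$ from Proposition 3.3 for the family of §4. Let $\ell$ be at least the order given there, and at least the order in Theorem 1.3 for $\alpha=\varepsilon$.

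If $f\in V_k^\ell$, then $|\mathcal Lf|\le w_\omega$ for some gauge, by (4.2) and Lemma 4.3. Hence $\mathcal Lf=O(w_\varepsilon)$, and Lemma 4.4 gives $f\in V^\ell_{k,\varepsilon}$. Thus $V^\ell_k=V^\ell_{k,\varepsilon}$.

If $f\in(V^\ell_k)^\wedge$, each $f_b$ is therefore a $C^{k,\varepsilon}$ composite. So $f$ satisfies condition (2) of Theorem 1.3, and $f\in V^\ell_k$. The reverse inclusion is trivial. $\square$

## 6. ESTIMATES ON SUBANALYTIC LEAVES

In §§6 and 7, "subanalytic" means globally subanalytic. The letter $c$ denotes a constant $\ge1$ that may increase from one occurrence to the next. It depends only on the subanalytic data, and *never on an order of differentiability or on $f$*. Constants implied by $O$ may depend on both.

An *$e$-leaf* is a set that, after a permutation of coordinates, is the graph of a bounded analytic subanalytic mapping $\eta:U\to\mathbb R^{n-e}$, where $U\subset\mathbb R^e$ is bounded, open and connected. Over $U$ we use the coordinates $(p,v)$ for the point $(p,\eta(p)+v)$.

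Let $Y$ be compact and subanalytic, of dimension $\le e$. Outside a closed subanalytic subset $Y'$ of dimension $<e$, it is a finite disjoint union of $e$-leaves, each open in $Y$, and each contained in $Z$ or disjoint from $Z$. Their frontiers lie in $Y'$. To *shrink* a leaf means to delete from $U$ a relatively closed, nowhere dense subanalytic set, to add the corresponding part of the leaf to $Y'$, and to treat the remaining components separately.

Assume $e\ge1$, and put $\delta(p)=\min(1,\operatorname{dist}(p,\partial U))$. Łojasiewicz's inequality gives
$$\operatorname{dist}\big((p,\eta(p)),Y'\big)=O(\delta^{1/c}),\qquad 1/\kappa=O(\delta^{-c})\tag{6.1}$$
for any fixed positive continuous subanalytic function $\kappa$ on $U$.

Let $\tilde\delta\le\delta/2$ be a regularized distance [18, Chapter VI]: it is smooth on $U$ and comparable to $\delta$, and $\partial^\gamma\tilde\delta=O(\delta^{1-|\gamma|})$. Fix a smooth function $\theta$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Note that a $C^L$ function on $U\times\mathbb R^{n-e}$ whose derivatives of order $\le L$ are $O(\delta^2)$ extends by zero to a $C^L$ function on $\mathbb R^n$, and the extension is $L$-flat off $U\times\mathbb R^{n-e}$.

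**Lemma 6.2.** *Let $\psi$ be a bounded subanalytic mapping on $U$. After shrinking, $\psi$ is analytic and $\partial^\gamma\psi=O(\delta^{-c|\gamma|})$ for all $\gamma$. This persists under further shrinking.*

*Proof.* First shrink so that $\psi$ is analytic. By uniformization [5, Theorem 0.1], the closure of its graph is the image of a compact analytic $e$-manifold under an analytic mapping $(\varpi,\Psi)$. Delete the critical values of $\varpi$ from $U$. Over $U$ we have $\psi\circ\varpi=\Psi$. On each of finitely many compact coordinate boxes covering the manifold, the Jacobian determinant $J$ of $\varpi$ satisfies $1/J=O((\delta\circ\varpi)^{-c})$, by Łojasiewicz's inequality. The chain rule gives $(\partial^\gamma\psi)\circ\varpi=O(|J|^{-2|\gamma|})$. Further shrinking only decreases $\delta$. $\square$

**Lemma 6.3.** *Let $\kappa_0>0$ be bounded and subanalytic on $U$. Let $h(p,r)$ be a bounded subanalytic mapping defined for $0<r\le\kappa_0(p)$. After shrinking, there are an integer $q\ge1$, a subanalytic function $0<\kappa\le\kappa_0$, a bounded subanalytic mapping $\psi$ on $U$, and a mapping $H$ analytic near $\overline{\psi(U)}\times[0,1]$, such that*
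$$h(p,\kappa(p)\tau^q)=H(\psi(p),\tau),\qquad0<\tau\le1.$$

*Proof.* Use the preparation theorem of Parusiński and Lion–Rolin [16, 12]. On the cell adjacent to $r=0$, it writes each nonzero component of $h$ as
$$a(p)\,|r-\vartheta(p)|^{j/q}\;V\big(\psi_0(p),\ a_1(p)|r-\vartheta(p)|^{1/q},\ a_2(p)|r-\vartheta(p)|^{-1/q}\big).$$
Here $j\in\mathbb Z$, the functions of $p$ are subanalytic, the arguments of $V$ are bounded, and $V$ is analytic and nonzero near the closure of their range. We may take $q$ common to all components, and assume that $\vartheta$ vanishes everywhere or nowhere. Choose $\kappa$ so that $0<r\le\kappa$ lies in the cell.

If $\vartheta=0$, boundedness forces $a_2=0$ and $j\ge0$. Include $\psi_0$, $a\kappa^{j/q}$ and $a_1\kappa^{1/q}$ in $\psi$. Otherwise, require $\kappa<|\vartheta|/2$, and write $|r-\vartheta|=|\vartheta|\,(1-(\kappa/\vartheta)\tau^q)$. Include $\psi_0$, $\kappa/\vartheta$, $a|\vartheta|^{j/q}$, $a_1|\vartheta|^{1/q}$ and $a_2|\vartheta|^{-1/q}$ in $\psi$. All these functions are bounded, and substitution gives $H$. $\square$

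**Lemma 6.4.** *Fix $a>0$, on which $c$ may depend. Let $h(p,\tau)$ be $C^{2L}$ on $U\times[0,1]$, and suppose that its derivatives of order $j\le2L$ are $O(\delta^{-cj})$. If $h=O((\delta+\tau)^s)$ with $s\ge0$, then its derivatives of order $\le L$ are $O(\delta^{s/c-cL})$ where $\tau\le\delta^a$. Here $c$ is independent of $s$ and $L$.*

*Proof.* Such a point lies in a closed cube in $U\times[0,1]$, of side comparable to $\delta^c$, on which $\delta$ varies by a bounded factor. Rescale this cube to unit size. Then $\|h\|_{2L}=O(1)$ and $\|h\|_0=O(\delta^{s\min(a,1)})$. Apply the Landau–Kolmogorov inequality $\|h\|_L^2\le C\|h\|_0\|h\|_{2L}$, and scale back. $\square$

## 7. PROOF OF THEOREM 1.4

Choose a compact subanalytic $M\subset\Omega$ with $\varphi(M)=X$, and a subanalytic section $\sigma:X\to M$ of $\varphi$. Each $f\in\mathcal F^\ell$ equals $g\circ\varphi$ for a unique continuous function $g$ on $X$.

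Put $d=\max(2,\dim X)$. We construct successively closed subanalytic sets
$$X=X_0\supset X_1\supset X_2\supset X_3,\qquad\dim X_i\le d-i,$$
where $X_i\setminus X_{i+1}$ is a union of $(d-i)$-leaves as in §6. All these sets will be independent of $k$. To fix $X_1$, shrink the $d$-leaves so that Lemma 6.2 holds for $\eta$ and for $\sigma(p,\eta(p))$.

**Lemma 7.1.** *Let $k\ge1$ and $L\ge ck$. Suppose that $h:X\to\mathbb R$ vanishes on $Z$, that $h\circ\varphi$ is $C^L$, and that $h=O(\operatorname{dist}(\cdot,X_1)^L)$. Then $h\in C^k(X;Z)$.*

*Proof.* Let $\Lambda$ be a $d$-leaf disjoint from $Z$. Put $h_\Lambda(p)=(h\circ\varphi)(\sigma(p,\eta(p)))$. By (6.1), $h_\Lambda=O(\delta^{L/c})$. By Lemmas 6.2 and 6.4, its derivatives of order $\le k$ are $O(\delta^{L/c-ck})$.

By (6.1), we can choose a positive constant multiple $\kappa$ of a fixed power of $\tilde\delta$ such that $2\kappa(p)$ is less than the distance from $(p,\eta(p))$ to $X\setminus\Lambda$. The derivatives of order $\le k$ of
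$$h_\Lambda(p)\,\theta\big(|v|^2/\kappa(p)^2\big)$$
are $O(\delta^{L/c-ck})$. They are thus $O(\delta^2)$ once $L/k$ exceeds a fixed constant. The extension by zero is $C^k$, equals $h$ on $\Lambda$, and is $k$-flat on $X\setminus\Lambda$. Sum over $\Lambda$. $\square$

**Lemma 7.2.** *The set $X_2$ can be chosen with the following property. Let $L\ge1$, $\ell\ge cL$ and $f=g\circ\varphi\in\mathcal F^\ell$. If $g=O(\operatorname{dist}(\cdot,X_2)^\ell)$, then there is $G\in C^L(\mathbb R^n;Z)$ with $g-G=O(\operatorname{dist}(\cdot,X_1)^L)$ on $X$.*

*Proof.* We first prepare the $(d-1)$-leaves, independently of $L$ and $f$. For such a leaf $\Lambda$, choose a bounded subanalytic $\kappa(p)>0$ less than a third of the distance from $(p,\eta(p))$ to $X_1\setminus\Lambda$, and also to $Z$ if $\Lambda\cap Z=\emptyset$. The *tubes* $\{|v|\le\kappa(p)\}$ are then disjoint. The tube of $\Lambda$ meets $X_1$ only in $\Lambda$, and misses $Z$ unless $\Lambda\subset Z$. These properties persist when we decrease $\kappa$ or shrink the leaves.

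On $X$, the mapping $(p,v)\mapsto(p,|v|)\in\mathbb R^d$ has finite fibres outside a set of dimension $<d$ in the target. By cell decomposition, we may assume that the part of $X$ with $0<|v|\le\kappa$ consists of $s\ge0$ subanalytic graphs over the variables $(p,|v|)$. Apply Lemma 6.3 to these graphs and to their lifts by $\sigma$. With $|v|=\kappa(p)\tau^q$, they become mappings $v_i(p,\tau)$ and $x_i(p,\tau)\in M$, analytic in $(\psi(p),\tau)$ up to $\tau=0$, such that
$$\varphi(x_i(p,\tau))=(p,\eta(p)+v_i(p,\tau)).$$
Arrange that Lemma 6.2 holds for $\eta$, $\kappa$, $\psi$ and $\sigma(p,\eta(p))$. Put $\rho=|v|^2/\kappa^2$. On each graph, $\rho=\tau^{2q}$.

Suppose that $s\ge1$. Let $\mathcal A$ be the ring of functions $H\circ\psi$ with $H$ analytic near $\overline{\psi(U)}$. It is an integral domain, since $U$ is connected. Expansion at $\tau=0$ on the $s$ graphs turns each coordinate of $v$ into an element of $\mathcal A[[\tau]]^s$. This algebra is free of rank $D=2qs$ over $\mathcal A[[\rho]]$, with the basis $1,\tau,\dots,\tau^{2q-1}$ in each factor.

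Let $Q(p,\rho)$ be the matrix whose columns are the coordinate vectors of the monomials $v^\beta$ with all $\beta_j<D$. By the Cayley–Hamilton theorem, for each fixed $p$, the coordinate vector of *every* polynomial in $v$ is an $\mathbb R[[\rho]]$-linear combination of these columns.

Among the nonzero minors of $Q$ of maximal size, choose one, $\Delta$, of least order $\nu$ in $\rho$. Let $Q^\sharp$ be the inverse of the corresponding submatrix, placed in the transposed position and padded with zeros. Then $QQ^\sharp Q=Q$. By Cramer's rule, the nonzero entries of $Q^\sharp Q$ and $QQ^\sharp$ are, up to sign, quotients by $\Delta$ of minors of that same size.

Delete from $U$ the zeros of the leading coefficient $\Delta_\nu$. Then
$$Q^\sharp Q,\qquad QQ^\sharp,\qquad\rho^\nu Q^\sharp$$
are power series in $\rho$ at every $p$. The coefficient of $\rho^j$ in the last of them has entries in $\Delta_\nu^{-j-1}\mathcal A$. Its derivatives $\partial^\gamma$ are therefore $O(\delta^{-c(1+j+|\gamma|)})$. This completes the choice of $X_2$.

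Now let $f$ be given. Increasing $L$ by a bounded factor, assume that $L\ge\nu$. By the hypothesis and (6.1),
$$f(x_i(p,\tau))=O\big((\delta+\tau)^{\ell/c}\big).$$
By Lemma 6.4, the derivatives of this function of order $\le(2q+1)L$ are
$$O(\delta^{\ell/c-cL})\tag{7.3}$$
where $\tau^{2q}\le\delta$.

Let $\Phi(p,\rho)$ be the coordinate vector of the Taylor polynomials in $\tau$, of degree $<2qL$, of the functions $f\circ x_i$. The points $x_i(p,0)$ lie in a single fibre. Since $f$ is a formal composite, for each $p$ there are vectors $W,R$ over $\mathbb R[[\rho]]$ with $\Phi=QW+\rho^LR$. It follows that
$$Q^\sharp\Phi=Q^\sharp QW+\rho^LQ^\sharp R$$
contains no negative powers of $\rho$, and that
$$QQ^\sharp\Phi=QW+\rho^LQQ^\sharp R\equiv\Phi\pmod{\rho^L}.\tag{7.4}$$
For $0\le j<L$, let $\Psi_{\beta j}(p)$ be the coefficient of $\rho^j$ in the entry of $Q^\sharp\Phi$ indexed by $\beta$. Its derivatives of order $\le L$ satisfy (7.3). Put
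$$G_\Lambda=\theta(\rho/\tilde\delta)\sum_\beta\sum_{j<L}\Psi_{\beta j}(p)\,\rho^jv^\beta.$$
If $s=0$, replace the double sum by $f(\sigma(p,\eta(p)))$, which satisfies the same estimates.

The derivatives of $G_\Lambda$ of order $\le L$ satisfy (7.3). So $G_\Lambda$ extends by zero to a $C^L$ function once $\ell/L$ exceeds a fixed constant. It is $L$-flat on $Z$: either the tube misses $Z$, or $\Lambda\subset Z$ and $G_\Lambda=0$. Put $G=\sum_\Lambda G_\Lambda$.

It remains to estimate $g-G$. The first derivatives of $v$ and $\kappa$ are $O(\delta^{-c})$, and the tube meets $X_1$ only in $\Lambda$. Hence, at points $y$ with $\rho\le1/2$,
$$\delta^c|v|=O(\operatorname{dist}(y,X_1)),\qquad\delta^c=O(\operatorname{dist}(y,X_2)).\tag{7.5}$$
Choose an open subanalytic neighbourhood $T_\Lambda=\{\rho<\delta/c\}$ of $\Lambda$ on which the cutoff equals $1$. On $X\cap T_\Lambda$, (7.4) and Taylor's formula in $\tau$ give
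$$g-G=O(\delta^{\ell/c-cL}\rho^L)=O(\delta^{\ell/c-cL}|v|^{2L}).$$
(If $s=0$, the difference is zero there.) By (7.5), this is $O(\operatorname{dist}(y,X_1)^L)$ when $\ell\ge cL$.

On the compact set $X\setminus\bigcup T_\Lambda$, both $g$ and $G$ are $O(\operatorname{dist}(y,X_2)^{\ell/c-cL})$, by the hypothesis and (7.5). This set meets $X_1$ only in $X_2$. Łojasiewicz's inequality thus gives $\operatorname{dist}(y,X_2)^c=O(\operatorname{dist}(y,X_1))$ there, and the required estimate follows again. $\square$

The exceptional set of Theorem 1.4 arises in the next step.

**Lemma 7.6.** *For each $L\ge1$ there is a closed subanalytic $\Sigma\subset X_2$, with $\dim\Sigma\le d-3$, that has the following property. Let $\ell\ge cL$, $f=g\circ\varphi\in\mathcal F^\ell$ and $b\in X_2\setminus\Sigma$. Then, near $b$, there is a $C^L$ function $G$, $L$-flat on $Z$, with $g-G=O(\operatorname{dist}(\cdot,X_2)^L)$ on $X$.*

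*Proof.* Let $\Lambda$ be a $(d-2)$-leaf; if $d=2$, it is a point. Consider the closure of
$$\{(p,v,x):\ p\in U,\ x\in M,\ \varphi(x)=(p,\eta(p)+v)\}.$$
Taking the closure adds no points over $U$. By [5, Theorem 0.1 and §4], this closure is the image of a compact analytic manifold $W$ under an analytic mapping, also written $(p,v,x)$, such that on each component of $W$ the function $|v|^2$ either vanishes identically or has normal crossings.

Shrink the leaf so that, over $U$, the mapping $p$ is a submersion on $W$ and on every stratum of the normal crossings divisor. This fixes $X_3$. Over $U$, the manifold $W$ is covered by coordinate boxes $(p,t)$ in which either $v\equiv0$, or $|v|$ is comparable to a monomial $|t^\gamma|$ with $|\gamma|\le c$.

Let $F$ be a $C^{cL}$ function on the compact fibre $W_p$. Apply Taylor's formula successively in the variables $t_i$. It shows that $F=O(|v|^L)$ if and only if, in every box,
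$$\partial_{t_i}^jF=0\ \text{ on }\{t_i=0\}\quad\text{for all }i\text{ and all }j<L\gamma_i.\tag{7.7}$$
In boxes where $v\equiv0$, the condition is $F=0$. The estimate is locally uniform in $p$ if the $t$-derivatives of $F$ of order $\le cL$ are locally uniformly bounded.

Take $F=f\circ x-P(v)$, where $P$ is an unknown polynomial of degree $<L$. Then (7.7) is a system of linear equations for $P$. It is solvable for each $p$. Indeed, put $y=(p,\eta(p))$. The function $(f-P_y\circ\varphi)\circ x$ is $\ell$-flat at the points of $W_p$ where $v=0$. So the truncation of $P_y(p,\eta(p)+v)$ to degree $<L$ is a solution.

The solutions of the homogeneous system form the space
$$K_p=\{P:\ \deg P<L,\ P(v)=O(|v|^L)\text{ on }W_p\},$$
which depends subanalytically on $p$. Let $\Sigma$ be the union of $X_3$ and of the parts of the leaves where $\dim K_p$ is not locally constant.

Let $b=(p_0,\eta(p_0))\notin\Sigma$. Choose a maximal linearly independent subsystem of (7.7) at $p_0$. Each of its equations is specified by a box, a value of $t$ and a derivative. Keep these fixed, and let $p$ vary near $p_0$. The subsystem stays independent. It remains equivalent to the whole system, because the latter is solvable and $\dim K_p$ is constant. Its coefficients are analytic in $p$, and its right-hand sides are $C^{\ell-cL}$. Cramer's rule therefore gives a solution $P^{(p)}$ of class $C^L$ in $p$.

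Put $G=P^{(p)}(v)$. If $\Lambda\subset Z$, use the solution $0$ instead; otherwise $Z$ misses a neighbourhood of $b$. Then $g-G=O(|v|^L)$ on $X$ near $b$, and there $|v|$ is comparable to the distance to $X_2$. $\square$

We can now prove Theorem 1.4. Given $k$, take $L_1$ as required by Lemma 7.1. Take $L_2$ as required by Lemma 7.2 for the order $L_1$. Take $\ell$ and $\Sigma_k$ from Lemma 7.6 for the order $L_2$. All three integers can be chosen as fixed multiples of $k$. If $d=2$, then $\Sigma_k$ is empty.

Let $g\circ\varphi\in\mathcal F^\ell$ and $b\in X\setminus\Sigma_k$. Take $G$ from Lemma 7.6, or $G=0$ if $b\notin X_2$. Let $\chi$ be a smooth function equal to $1$ near $b$, with sufficiently small support. Then $g_1=\chi(g-G)$ satisfies $g_1\circ\varphi\in\mathcal F^{L_2}$ and $g_1=O(\operatorname{dist}(\cdot,X_2)^{L_2})$.

Lemma 7.2 provides $G_1\in C^{L_1}(\mathbb R^n;Z)$ such that Lemma 7.1 applies to $g_1-G_1$. Hence
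$$\chi g=\chi G+G_1+(g_1-G_1)\in C^k(X;Z).$$
A partition of unity on $\mathbb R^n\setminus\Sigma_k$ completes the proof. $\square$

## 8. PROOF OF THEOREM 1.5

For (1), let $u\in\mathbb R$ and put
$$m_j=u^{N_j+2},\qquad n_j=u^{N_j+1}.$$
For (2), let $u\in\mathbb R^2$ and put
$$m_j=(u_1-1/j)^2+u_2^{2N_j+2},\qquad n_j=u_2^{2N_j+1}.$$
Let $U$ be the set of $u$, with coordinates in $[-1,1]$, at which no $m_j$ vanishes. In both cases $n_j$ is $N_j$-flat at the zero of $m_j$, and $n_j/m_j$ is unbounded on $U$ near that zero.

Choose $a_j>0$ decreasing so fast that all the series
$$h=\sum_{j\ge1}a_j\,m_1\cdots m_j\,w^{j+1},\qquad H_k=\sum_{j\ge k}a_j\,\frac{m_1\cdots m_j}{m_k}\,w^{j+1}$$
define entire functions of $(u,w)$. Then $h=h_k+m_kH_k$, where $h_k$ is a polynomial of degree $\le k$ in $w$. For $u\in U$, the entire function $h(u,\cdot)$ is not a polynomial, so it is transcendental. Put
$$\Theta(u,t,w)=\big(u,\ t,\ tw,\ t\,h(u,w)\big)=(u,y_1,y_2,y_3),\qquad\varphi=\Theta\circ\mathbf s,$$
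where $\mathbf s$ applies the sine to each coordinate.

*The lower bound.* The polynomial $P_k=y_1^{k-1}y_3-y_1^k\,h_k(u,y_2/y_1)$ is homogeneous of degree $k$ in $y$, and $P_k\circ\Theta=t^km_kH_k$. Consider the analytic function
$$f_k=(t^kn_kH_k)\circ\mathbf s.$$
Over $\{m_k\ne0\}$ it is the pull-back of the analytic function $n_kP_k/m_k$. Over $\{m_k=0\}$ it is $N_k$-flat. Thus $f_k\in\mathcal F^{N_k}$.

Suppose that $f_k=g\circ\varphi$ with $g$ of class $C^k$. For $u\in U$, let $Q_u$ be the homogeneous part of degree $k$ of the Taylor polynomial of $g(u,\cdot)$ at $0$. Comparing coefficients of $t^k$ shows that $Q_u-(n_k/m_k)P_k$ vanishes at $(1,w,h(u,w))$ for $|w|\le1$. By transcendence, it is the zero polynomial in $y$. So the coefficient of $y_1^{k-1}y_3$ in $Q_u$ is $n_k/m_k$, which is unbounded. This contradiction proves $\ell_k>N_k$.

In case (1), the argument excludes a $C^k$ solution in every neighbourhood of the origin. Take $N_k=k^2$, and form the product of $\varphi$ with $d-3$ copies of the sine. The image has dimension $d$. For large $k$, any set $\Sigma_k$ as in Theorem 1.4 must contain $\{0\}\times[-1,1]^{d-3}$. This proves the optimality asserted in §1.

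*The Chevalley bound in case (2).* In suitable local coordinates, each component of $\mathbf s$ is $x$ or $\pm x^2$. Hence composition with $\mathbf s$ is injective on formal power series, and at most doubles their order. It suffices to prove the bound $3k$ for $\Theta$ on $[-1,1]^4$. If $y_1(b)\ne0$, the fibre is one point, at which $\Theta$ is an immersion, and the bound is $k$.

Otherwise $b=(u^0,0)$, and the fibre is $\{u^0\}\times\{0\}\times[-1,1]$. Let $G$ be a formal power series at $b$ of order $\le k$. Write $G=\sum G_j(u,y)$, with $G_j$ homogeneous of degree $j$ in $y$. Choose $j$ such that $G_j$ has order $\nu\le k-j$ in $u-u^0$.

At most one $m_i$ vanishes at $u^0$. Put $(h_*,m,H)=(h_i,m_i,H_i)$ if one does, and $(h_*,m,H)=(0,1,h)$ if none does. In either case, $h=h_*+mH$, the order of $m$ at $u^0$ is at most $2$, and $H(u^0,\cdot)$ is transcendental. Expand
$$G_j(u,1,w,h_*+T)=\sum_{r=0}^jR_r\,T^r,\qquad R_r\in\mathbb R[w][[u-u^0]].$$
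Dehomogenization and translation of $T$ preserve the order in $u-u^0$, so the least order of the $R_r$ is $\nu$. Substitute $T=mH$. The terms of lowest order cannot cancel, because $H(u^0,\cdot)$ is transcendental over $\mathbb R(w)$. Thus $G_j(u,1,w,h)$ has order at most $\nu+2j$ in $u-u^0$.

Now $G\circ\Theta=\sum_j t^jG_j(u,1,w,h)$ is a power series in $(u-u^0,t)$ whose coefficients are entire functions of $w$. We have found a nonzero coefficient in degree at most $\nu+3j\le3k$. At a point of the fibre where this coefficient does not vanish, $G\circ\Theta$ has order at most $3k$. Therefore $l(b,k)\le6k$ for $\varphi$. $\square$

## REFERENCES

1. J. Adamus, E. Bierstone, P. D. Milman, *Uniform linear bound in Chevalley's lemma*, Canad. J. Math. **60** (2008), 721–733.
2. G. Barbançon, *Théorème de Newton pour les fonctions de classe $C^r$*, Ann. Sci. École Norm. Sup. (4) **5** (1972), 435–457.
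3. E. Bierstone, J.-B. Campesato, P. D. Milman, *$C^m$ solutions of semialgebraic or definable equations*, Adv. Math. **385** (2021), 107777.
4. E. Bierstone, P. D. Milman, *Composite differentiable functions*, Ann. of Math. (2) **116** (1982), 541–558.
5. E. Bierstone, P. D. Milman, *Semianalytic and subanalytic sets*, Inst. Hautes Études Sci. Publ. Math. **67** (1988), 5–42.
6. E. Bierstone, P. D. Milman, *Geometric and differential properties of subanalytic sets*, Ann. of Math. (2) **147** (1998), 731–785.
7. E. Bierstone, P. D. Milman, W. Pawłucki, *Composite differentiable functions*, Duke Math. J. **83** (1996), 607–620.
8. L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. **84** (1996), 497–540.
9. C. Fefferman, *A generalized sharp Whitney theorem for jets*, Rev. Mat. Iberoam. **21** (2005), 577–688.
10. C. Fefferman, G. K. Luli, *Solutions to a system of equations for $C^m$ functions*, Rev. Mat. Iberoam. **37** (2021), 911–963.
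11. G. Glaeser, *Fonctions composées différentiables*, Ann. of Math. (2) **77** (1963), 193–209.
12. J.-M. Lion, J.-P. Rolin, *Théorème de préparation pour les fonctions logarithmico-exponentielles*, Ann. Inst. Fourier (Grenoble) **47** (1997), 859–884.
13. C. Miller, *Expansions of the real field with power functions*, Ann. Pure Appl. Logic **68** (1994), 79–94.
14. C. Miller, *Exponentiation is hard to avoid*, Proc. Amer. Math. Soc. **122** (1994), 257–259.
15. K. J. Nowak, *A note on Bierstone–Milman–Pawłucki's paper "Composite differentiable functions"*, Ann. Polon. Math. **102** (2011), 293–299.
16. A. Parusiński, *Lipschitz stratification of subanalytic sets*, Ann. Sci. École Norm. Sup. (4) **27** (1994), 661–696.
17. W. Pawłucki, *On relations among analytic functions and geometry of subanalytic sets*, Bull. Polish Acad. Sci. Math. **37** (1989), 117–125.
18. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton Univ. Press, 1970.
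19. H. Whitney, *Differentiable even functions*, Duke Math. J. **10** (1943), 159–160.
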